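\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Piv}{Piv}
\newcommand\hw{\widehat{w}}
\SetKwProg{Fn}{function}{}{}
\SetKwFunction{Peel}{Peel}
\SetKwFunction{Sample}{Sample}

\title{\textbf{Near-quadratic exact sampling and deterministic counting for weighted directed acyclic graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A modular distribution on the directed acyclic graphs with $n$ labelled vertices is given by one weight for each vertex and each possible set of parents. The uniform distribution is an example, and so are the usual posterior distributions of Bayesian networks. We show that, after a deterministic preprocessing in time $2^{n+o(n)}$, independent exact samples from any modular distribution can be drawn in expected time $n^{2+o(1)}$ each. The input has $n2^{n-1}$ entries and a sample can have $\binom n2$ edges, so neither exponent can be lowered. We also compute the total weight of all graphs deterministically, with relative error $\eta$, in time $2^{n+O(\sqrt{n\log(n/\eta)}\log n)}$. Both results come from a peeling process that needs to remember only $o(n)$ bits besides the set of remaining vertices.
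\end{abstract}

\section{Introduction}

Random directed acyclic graphs (DAGs) provide test inputs for scheduling and graph drawing algorithms. They are also a basic tool in statistics, where conclusions about an unknown Bayesian network are obtained by averaging over many DAGs drawn from a posterior distribution~\cite{MY,FK}.

The uniform distribution is now well understood. Robinson~\cite{Rob} and Stanley~\cite{Sta} counted labelled DAGs, and a first sampler, based on a Markov chain, was proposed in~\cite{MDB}. The recursive method~\cite{NW,FZV} then led to exact samplers~\cite{KM15} and to a quadratic cost per sample~\cite{TVK}. Recently, Gabryelski, Go{\l}\k{e}biewski and P\'epin~\cite{GGP} reached the optimal cost $\frac{n^2}{2}+o(n^2)$, by combining Boltzmann sampling with a \emph{peeling process} that separates the vertices reachable from a source from the others.

The distributions needed in statistics are not uniform. They are \emph{modular}: each vertex $v$ has a weight $w_v(P)$ for each possible parent set $P$, and the probability of a DAG is proportional to the product of these weights. There is no symmetry between the vertices, so generating functions give way to dynamic programming over subsets. This works well if one accepts to count every DAG once per topological order. One can then sum in time $2^nn^{O(1)}$~\cite{KS} and afterwards sample in polynomial time~\cite{HTW}, but the distribution is distorted by factors as large as $n!$.

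For the undistorted distribution, the published bounds are much larger. The total weight $Z$, which is the marginal likelihood in Bayesian applications, was computed in time $3^nn^{O(1)}$ by Tian and He~\cite{TH}, and in time $O(2.985^n)$ by Koivisto and R\"oysk\"o~\cite{KR} using rectangular matrix multiplication. The exact sampler of Talvitie, Vuoksenmaa and Koivisto~\cite{TVK} needs $3^nn^{O(1)}$ time for preprocessing and $2^nn^{O(1)}$ time for each sample. Tabulating all the transitions of the underlying recursion makes the cost of a sample polynomial, but raises the preprocessing to about $4^n$. Harviainen and Koivisto~\cite{HK} obtained a first exact sample in expected time $O(2.829^n)$, later samples being cheaper. In practice one mostly runs Markov chains~\cite{KM17,NK}, with no general guarantee on their mixing time.

Our first result is \textbf{an exact sampler for all modular distributions that takes $n^{2+o(1)}$ expected time per sample, after a deterministic preprocessing in time $2^{n+o(n)}$} (Theorem~\ref{thm:sample}). Thus, once the input has been processed in almost linear time, a DAG from an arbitrary modular distribution costs almost as few operations as a uniform one. Our second result is \textbf{a deterministic approximation of $Z$ in time $2^{n+o(n)}$} (Theorem~\ref{thm:count}). The relative error can be as small as $2^{-n/\log^3n}$, far below what averaging polynomially many samples can give.

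The difficulty is one of memory. A recursion that removes one sink at a time only has to remember the set of remaining vertices, but it meets each DAG many times. A recursion that removes layers meets each DAG once, but it has to remember two sets, which explains the base~$3$. We start from the peeling process of~\cite{GGP} and carry it out by depth-first search. Each DAG is then met once, and the only extra memory is the stack. To keep the stack short, we first peel the graph at a few \emph{pivots}. Every DAG has so many suitable pivots that the resulting overcount varies only by a factor $n^{o(1)}$, which rejection removes. For counting, we cut the graph along a set of \emph{landmarks} in a way that causes no overcount at all.

Several ingredients are classical. Depth-first search was used for enumeration by Gessel and Wang~\cite{GW} and by Gessel and Sagan~\cite{GS}. Accepting only canonical representations is the method of Karp, Luby and Madras~\cite{KLM}. Random landmarks that meet long paths go back to Ullman and Yannakakis~\cite{UY}. We also mention that the sink-by-sink recursion can be seen as a nondeterministic read-once branching program. Such programs admit randomised approximate counting~\cite{MdC}, but the general bound is a high power of the size of the program.

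Section~\ref{sec:def} fixes the model and states the two theorems. Section~\ref{sec:peel} develops the peeling process. It is applied to sampling in Section~\ref{sec:sample} and to counting in Section~\ref{sec:count}.

\section{Definitions and basic properties}\label{sec:def}

We write $[i..j]=\{i,\dots,j\}$ and $V=[1..n]$, with $n\ge2$. The symbol $\log$ denotes the binary logarithm. In a DAG, $\pa(v)$ is the set of parents of $v$. The \emph{descendants} of $v$ are the vertices reachable from $v$, including $v$ itself. The descendants other than $v$ are called \emph{proper}.

\subsection{Modular distributions and main results}

The input consists of non-negative integers $w_v(P)$ of at most $b$ bits, for $v\in V$ and $P\subseteq V\setminus\{v\}$. We put $w_v(P)=0$ if $v\in P$. For a DAG $G$ on a set $U\subseteq V$, let
\[
  w(G)=\prod_{v\in U}w_v(\pa(v)),
  \qquad\text{and let}\qquad
  Z=\sum_{G\text{ DAG on }V}w(G).
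\]
If $Z>0$, the \emph{modular distribution} gives probability $w(G)/Z$ to each DAG $G$ on $V$. Zero weights can express bounds on in-degrees, forbidden edges and required edges.

Running times count arithmetic and bitwise operations, comparisons, memory accesses and draws of a uniform integer in an interval. All integers have $O(n(n+b))$ bits, so that bit complexities are larger by a factor polynomial in $n$ and $b$ (see Section~\ref{sec:impl}).

\begin{theorem}[Sampling]\label{thm:sample}
Let $k\in[1..n]$. There is a deterministic preprocessing algorithm with running time
\[
  2^{\,n+O(n\log(2k)/k\;+\;n/\log n)}
\]
that decides whether $Z>0$. If so, any number of independent DAGs with exactly the modular distribution can then be drawn, in expected time $O(kn^2(\log n)^{2k})$ each.

In particular, for $k=\lceil\sqrt{\log n}\rceil$, the preprocessing takes time $2^{n+o(n)}$ and each sample takes expected time $n^{2+o(1)}$.
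\end{theorem}

\begin{theorem}[Counting]\label{thm:count}
There is a deterministic algorithm that, given the weights and $0<\eta<1$, computes a rational number $\widetilde Z$ with $(1-\eta)Z\le\widetilde Z\le Z$ in time
\[
  2^{\,n+O(\sqrt{n\log(n/\eta)}\,\log n)}.
\]
This is $2^{n+o(n)}$ whenever $\log(1/\eta)=o(n/\log^2n)$.
\end{theorem}

By setting some weights to zero, Theorem~\ref{thm:count} also gives the probability of any edge or parent set, with a relative error of the same order, however small that probability is.

The base $2$ cannot be improved in either theorem. Take $w_v(\emptyset)=1$ for all $v$, and all other weights zero. Changing any one zero weight to $1$ doubles $Z$ and gives probability $\frac12$ to a new graph. On this input, a deterministic algorithm with $\eta<\frac12$ must therefore read every zero weight, and an exact sampler must read each of them with probability at least $\frac12$ before its first output.

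\subsection{Sums over parent sets}

For $A,B\subseteq V$, define
\[
  \hw_v(A)=\sum_{P\subseteq A}w_v(P),
  \qquad
  \hw_v(A;B)=\hw_v(A)-\hw_v(A\setminus B).
\]
The second quantity is the total weight of the parent sets that lie in $A$ and meet $B$. The next lemma is a standard use of Yates's algorithm for subset sums.

\begin{lemma}[Parent sets]\label{lem:parents}
After $O(n^22^n)$ operations, each of these sums is available in constant time. If the sum is positive, one of the sets $P$ that it counts can be drawn, with probability proportional to $w_v(P)$, in time $O(n)$.
\end{lemma}

\begin{proof}
Let $w_v^j(X)$ be the total weight of the sets $P\subseteq X$ that agree with $X$ on $[j+1..n]$. Then $w_v^0=w_v$ and $w_v^n=\hw_v$. Moreover, $w_v^j(X)=w_v^{j-1}(X)+w_v^{j-1}(X\setminus\{j\})$ if $j\in X$, and $w_v^j(X)=w_v^{j-1}(X)$ otherwise. We store all these tables.

To draw $P$, decide in turn whether it contains $n,n-1,\dots,1$. When $Y=P\cap[j+1..n]$ has been fixed, the possible completions have total weight $w_v^j(Y\cup(A\cap[1..j]))$. If $P$ has to meet $B$ and $Y$ does not, we subtract the same expression with $A\setminus B$ in place of $A$. Each decision thus takes constant time.
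\end{proof}

\subsection{Cones}

\begin{definition}
Let $a\in U\subseteq V$. A \emph{cone} $\sigma$ on $U$ with \emph{apex} $a$ consists of a set $D\subseteq U\setminus\{a\}$ and of a set $P_z\subseteq U\setminus\{z\}$ for each $z\in D$, such that
\begin{enumerate}
  \item the edges $p\to z$, for $z\in D$ and $p\in P_z$, form no directed cycle;
  \item every $P_z$ meets $D\cup\{a\}$.
\end{enumerate}
We put $w(\sigma)=\prod_{z\in D}w_z(P_z)$ and $U-\sigma=U\setminus(D\cup\{a\})$.
\end{definition}

By following parents backwards, we see that every vertex of $D$ is reachable from $a$. The set $D$ may be empty. The parents of the apex are not part of the cone.

In a DAG $G$, the proper descendants of a vertex $a$, with their parent sets, form a cone, called the cone of $a$. \emph{Peeling $G$ at $a$} means deleting all the descendants of $a$. We denote the result by $G\ominus a$, and put $G\ominus a=G$ if $a$ is not a vertex of $G$.

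\begin{lemma}[Peeling]\label{lem:cone}
Let $a\in U$. The map $G\mapsto(\text{cone of }a,\ \pa(a),\ G\ominus a)$ is a bijection from the DAGs on $U$ to the triples $(\sigma,P,G')$, where $\sigma$ is a cone on $U$ with apex $a$, $P\subseteq U-\sigma$, and $G'$ is a DAG on $U-\sigma$. Moreover, $w(G)=w(\sigma)w_a(P)w(G')$.
\end{lemma}

\begin{proof}
The parents of $a$, and those of any vertex that is not a descendant of $a$, are not descendants of $a$. So the map is well defined. Conversely, a triple defines a digraph on $U$. It is acyclic, as one sees by listing the vertices of $G'$, then $a$, then those of $D$. No vertex outside $D$ has a parent in $D\cup\{a\}$, so the proper descendants of $a$ are exactly the vertices of $D$.
\end{proof}

\section{A peeling process with bounded memory}\label{sec:peel}

In this section we fix an apex $a$ and two parameters $t\in[0..n]$ and $h\in[1..n]$. We show how to sum over a large family of cones, and how to sample from it, at a cost close to $2^n$.

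\subsection{Depth-first peeling}

Algorithm~\ref{algo:dfs} dismantles a cone by depth-first search, removing sets of at most $t$ vertices in one move. Its purpose is to give each cone a unique decomposition. Children and descendants refer to the edges of the cone.

\begin{algorithm}[ht]
\DontPrintSemicolon
$X\gets U$;\quad $d\gets0$;\quad $v_0\gets a$\;
\While{$d>0$ or $a$ has a child in $X$}{
  \eIf{$v_d$ has no child in $X$}{
    delete $v_d$ from $X$;\quad $d\gets d-1$\tcp*[r]{pop}
  }{
    $u\gets$ the smallest child of $v_d$ in $X$\;
    $C\gets$ the set of descendants of $u$ that lie in $X$\;
    \eIf{$|C|\le t$}{
      delete $C$ from $X$\tcp*[r]{cut at $u$}
    }{
      $d\gets d+1$;\quad $v_d\gets u$\tcp*[r]{push $u$}
    }
  }
}
\caption{Depth-first peeling of a cone on $U$ with apex $a$}\label{algo:dfs}
\end{algorithm}

The \emph{stack} $v_0,\dots,v_d$ is always a directed path. No vertex is deleted before its children, so a directed path that ends in $X$ lies in $X$. Hence the vertices deleted between the push of $u$ and its pop, inclusive, are exactly those of the set $C$ computed when $u$ was pushed. For the same reason, the whole run deletes exactly $D$.

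\begin{definition}
A cone is \emph{shallow} if $d\le h$ throughout Algorithm~\ref{algo:dfs}. Peeling a DAG $G$ at $a$ is \emph{shallow} if the cone of $a$ is shallow or if $a$ is not a vertex of $G$.
\end{definition}

The stack at a time when $d=h+1$ gives the following criterion.

\begin{lemma}\label{lem:witness}
A cone that is not shallow contains a directed path $a\to v_1\to\dots\to v_{h+1}$ in which each $v_i$ has more than $t$ descendants.
\end{lemma}

\subsection{The graph of states}

We now describe the runs of Algorithm~\ref{algo:dfs} without knowing the cone in advance. The parent set of a vertex is chosen only when that vertex is deleted.

A \emph{state} is a tuple
\[
  x=\bigl(X,\ (v_1,m_1),\dots,(v_d,m_d),\ j\bigr),
\]
where $X\subseteq V$, $0\le d\le h$, the vertices $v_0=a,v_1,\dots,v_d$ are distinct elements of $X$, and $m_1,\dots,m_d,j\in[1..n]$. The number $m_i$ records the size of $X$ when $v_i$ was pushed. The \emph{pointer} of $v_i$ is $j_i=v_{i+1}$ for $i<d$, and $j_d=j$. It expresses that $v_i$ has no child in $X$ smaller than $j_i$. Accordingly, the allowed parents of $z\in X$ form the set
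\[
  A_x(z)=X\setminus\bigl(\{z\}\cup\{v_i:\ 0\le i\le d,\ z<j_i\}\bigr).
\]
There are four kinds of moves from $x$. In the first two, $u$ is any vertex of $X\setminus\{v_0,\dots,v_d\}$ with $u\ge j$, and $x[u]$ is the state $x$ with $j$ replaced by $u$.

\begin{description}
\item[Push $u$] (if $d<h$). Append $(u,|X|)$ to the stack and set $j$ to $1$.
\item[Cut at $u$.] Choose $C\subseteq X\setminus\{v_0,\dots,v_d\}$ with $u\in C$ and $|C|\le t$. Choose sets $P_z\subseteq A_{x[u]}(z)$, for $z\in C$, such that $v_d\in P_u$ and the digraph that they induce on $C$ is acyclic with $u$ as its only source. Delete $C$ from $X$ and set $j$ to $u$.
\item[Pop] (if $d\ge1$ and $m_d-|X|+1>t$). Choose $P_{v_d}\subseteq A_x(v_d)$ containing $v_{d-1}$. Set $j$ to $v_d$, and delete $v_d$ from $X$ and from the stack.
\item[Stop] (if $d=0$).
\end{description}

A \emph{history} from $U$ is a sequence of moves, together with the chosen parent sets, that starts from the state with $X=U$, $d=0$, $j=1$ and ends with a stop. Note that the pointer of a vertex never decreases while that vertex is on the stack.

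\begin{lemma}[Histories]\label{lem:history}
Sending a history to its deleted vertices and their parent sets is a bijection from the histories from $U$ to the shallow cones on $U$ with apex $a$.
\end{lemma}

\begin{proof}
First take a shallow cone, and follow the run of Algorithm~\ref{algo:dfs} on it. We check that every move is legal. The parents of a vertex are still in $X$ when it is deleted. A pointer is either $1$ or a vertex that was the smallest remaining child at some earlier time. Hence no remaining child is smaller than the pointer, which gives both $u\ge j$ and the inclusions in the allowed sets. In a cut, $C$ avoids the stack because the cone is acyclic, and $u$ is the only source of $C$. In a pop, $m_d-|X|+1$ is the number of vertices deleted since the push, counting $v_d$, and this exceeds $t$. So the run is a history, and it is sent to the given cone.

Now take any history, and let $D$ be the set of deleted vertices. A vertex never has a parent that was deleted in an earlier move, and the edges inside a cut set form no cycle. So there is no cycle at all. Each deleted vertex has a parent in its own cut set or on the stack, and all stack vertices other than $a$ are eventually deleted. Thus the history defines a cone $\sigma$.

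It remains to show that Algorithm~\ref{algo:dfs}, run on $\sigma$, makes the same moves as the history. This proves both that $\sigma$ is shallow and that the map is injective. Suppose that the two agree up to a state $x$.

If the next move of the history is a pop or a stop, then no vertex deleted afterwards has $v_d$ as a parent. So $v_d$ has no child in $X$, and the algorithm also pops or stops.

Suppose that the next move is a push of $u$ or a cut at $u$. Then $v_d\in P_u$, by the rule for the cut or for the matching pop. Let $z\in X\cap D$ with $z<u$. If $z$ is deleted while $v_d$ is on the stack, then the pointer of $v_d$ used in that move is at least $u$, so $v_d\notin P_z$. If $z$ is deleted after $v_d$, then $v_d\notin P_z$ as well. Hence $u$ is the smallest child of $v_d$ in $X$.

Let $C$ be the set deleted by the cut, or the set deleted from the push to the matching pop, inclusive. Every vertex of $C$ other than $u$ has a parent in $C$, and no vertex deleted later has one. So $C$ is the set of descendants of $u$ in $X$. We have $|C|\le t$ in the case of a cut, and $|C|>t$ in the case of a push, by the condition on the matching pop. The algorithm therefore makes the same move as the history.
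\end{proof}

\subsection{Summing over shallow cones}

For a function $f$ on the subsets of $V$, define
\begin{equation}\label{eq:K}
  (K_af)(U)=\sum_{\substack{\sigma\text{ shallow cone on }U\\ \text{with apex }a}}w(\sigma)\,f(U-\sigma),
\end{equation}
which is zero if $a\notin U$. Put $\beta=(4en/t)^t$ if $t\ge1$, and $\beta=1$ if $t=0$.

\begin{proposition}\label{prop:core}
Given the table of $f$, the table of $K_af$ can be computed in time $2^nn^{O(h)}\beta$. If $f\ge0$, then afterwards, for any $U$ with $(K_af)(U)>0$, a shallow cone $\sigma$ can be drawn with probability $w(\sigma)f(U-\sigma)/(K_af)(U)$ in time $O(n(|D|+1))$.
\end{proposition}

\begin{proof}
We build a weighted acyclic graph on the states, in which the weight of an arc is the sum over the parent sets chosen along it. A push is an arc of weight $1$. A pop is an arc of weight $\hw_{v_d}(A_x(v_d);\{v_{d-1}\})$. A stop is an arc of weight $f(X\setminus\{a\})$ to a terminal node.

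For a cut with given $x$, $u$ and $C$, write $A(z)=A_{x[u]}(z)$. We use the root-layering of the DAG induced on $C$ (see \cite{GGP}): the first layer is the set of sources, and each further layer is the set of sources of what remains. It is the unique ordered partition of $C$ in which every vertex has all its parents from $C$ in earlier layers and, beyond the first layer, has a parent in the preceding layer. Here the first layer must be $\{u\}$.

Introduce auxiliary nodes $(Y,B)$, where $Y\subseteq C$ is the set of vertices not yet placed and $B\subseteq C\setminus Y$ is the last layer. Add the arcs
\begin{align*}
  x&\longrightarrow(C\setminus\{u\},\{u\})
    &&\text{of weight } \hw_u(A(u)\setminus C;\{v_d\}),\\
  (Y,B)&\longrightarrow(Y\setminus B',B')
    &&\text{of weight } \prod_{z\in B'}\hw_z(A(z)\setminus Y;B),
      \quad\text{for }\emptyset\ne B'\subseteq Y,
\end{align*}
and an arc of weight $1$ from each node $(\emptyset,B)$ to the state reached by the cut. Every legal choice of $(P_z)_{z\in C}$ is counted by exactly one path through these nodes. This takes $O(4^t)$ arcs.

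There are at most $2^n(n+1)^{2h+1}$ states, and $4^t\sum_{i\le t}\binom ni\le\beta$. So the graph has size $2^nn^{O(h)}\beta$. It is acyclic, because every move other than a stop either decreases $|X|$, or keeps $X$ and increases $d$. For each node $y$, we compute in reverse topological order the total weight $\val(y)$ of the paths from $y$ to the terminal node. By Lemma~\ref{lem:history}, $(K_af)(U)$ is the value of the initial state with $X=U$.

To sample, we apply the recursive method. At a node $y$, follow an arc $y\to y'$ with probability equal to its weight times $\val(y')/\val(y)$. Then draw the parent sets attached to this arc by Lemma~\ref{lem:parents}. The probabilities telescope to the required value. A node has at most $n2^n+n+1$ outgoing arcs, so an arc is selected in time $O(n)$ by binary search in stored partial sums. The path has $O(|D|+1)$ arcs, and each parent set costs $O(n)$.
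\end{proof}

We shall also use the operator that includes the parents of the apex:
\[
  (R_af)(U)=\begin{cases}(K_a(\hw_af))(U)&\text{if }a\in U,\\ f(U)&\text{if }a\notin U,\end{cases}
\]
where $\hw_af$ is the pointwise product. By Lemma~\ref{lem:cone}, if $f(U)=\sum_{G}w(G)\phi(G)$ for all $U$, where $G$ ranges over the DAGs on $U$ and $\phi$ is any function, then
\begin{equation}\label{eq:R}
  (R_af)(U)=\sum_{\substack{G\text{ DAG on }U\\ \text{peeling at $a$ is shallow}}}w(G)\,\phi(G\ominus a).
\end{equation}
Let $g_{n+1}(U)$ be $1$ if $U=\emptyset$ and $0$ otherwise, and put $g_a=R_ag_{a+1}$ for $a=n,\dots,1$. Call a DAG \emph{tame} if peeling it successively at $1,2,\dots,n$ is shallow at every step. By~\eqref{eq:R}, $g_1(U)$ is the total weight of the tame DAGs on $U$.

\section{Exact sampling}\label{sec:sample}

In this section we take
\[
  t=\lceil n/k\rceil,\qquad h=\lceil n/\log^2n\rceil.
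\]
The two scales have different roles. The large value of $t$ ensures that $k$ pivots suffice to make any DAG tame. The value of $h$ is small enough for a stack to fit in $o(n)$ bits, and large enough for good pivots to be frequent.

\subsection{Good pivots}

Call a vertex of a DAG $H$ \emph{heavy} if it has more than $t$ descendants in $H$. We define a set $\Piv(H)\subseteq V$ of exactly $h$ elements.
\begin{itemize}
  \item If $H$ has at least $h$ heavy vertices, then $\Piv(H)$ consists of the $h$ heavy vertices with the fewest descendants, ties being broken by labels.
  \item Otherwise, $\Piv(H)=[1..h]$.
\end{itemize}
Given a DAG $G$ on $V$ and a sequence $(a_1,\dots,a_k)\in V^k$, put $G_0=G$ and $G_i=G_{i-1}\ominus a_i$. The sequence is \emph{admissible} for $G$ if these $k$ peelings are shallow and $G_k$ is tame. It is \emph{good} for $G$ if $a_i\in\Piv(G_{i-1})$ for every $i$.

\begin{lemma}[Good sequences]\label{lem:good}
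Every DAG on $V$ has exactly $h^k$ good sequences, and all of them are admissible.
\end{lemma}

\begin{proof}
There are exactly $h$ choices at each step, which gives the count. By Lemma~\ref{lem:witness}, peeling at a vertex with at most $h$ heavy proper descendants is shallow.

Suppose that $G_{i-1}$ has at least $h$ heavy vertices. A heavy proper descendant of $a_i$ has fewer descendants than $a_i$, so it also belongs to $\Piv(G_{i-1})$. Hence there are fewer than $h$ of them, and peeling at $a_i$ is shallow. Since $a_i$ is heavy, this peeling deletes more than $t$ vertices.

Suppose instead that $G_{i-1}$ has fewer than $h$ heavy vertices. Peeling never creates a heavy vertex, so every further peeling, at any vertex, is shallow.

Finally, $G_k$ has fewer than $h$ heavy vertices. Otherwise all $k$ steps would be of the first kind, and they would delete more than $kt\ge n$ vertices. Thus $G_k$ is tame.
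\end{proof}

\subsection{The sampler}

The preprocessing computes, by Proposition~\ref{prop:core}, the tables $g_n,\dots,g_1$ and
\[
  f_0=g_1,\qquad f_i=\sum_{a\in V}R_af_{i-1}\quad(1\le i\le k).
\]
It keeps all the graphs of states that it builds. By~\eqref{eq:R}, the number $N=f_k(V)$ is the sum over all DAGs $G$ on $V$ of $w(G)$ times the number of sequences admissible for $G$. Lemma~\ref{lem:good} gives
\begin{equation}\label{eq:N}
  h^kZ\le N\le n^kZ.
\end{equation}
In particular, $Z>0$ if and only if $N>0$. Algorithm~\ref{algo:sample} draws a DAG together with an admissible sequence, and keeps the DAG if the sequence is good.

\begin{algorithm}[ht]
\DontPrintSemicolon
\Fn{\Peel{$U,a,f$}}{
  \lIf{$a\notin U$}{\KwRet{$U$}}
  draw a shallow cone $\sigma$ on $U$ with apex $a$, with probability $w(\sigma)\,\hw_a(U-\sigma)\,f(U-\sigma)/(R_af)(U)$\;
  draw $P\subseteq U-\sigma$ with probability $w_a(P)/\hw_a(U-\sigma)$\;
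  add to $G$ the edges of $\sigma$ and the edges from $P$ to $a$\;
  \KwRet{$U-\sigma$}\;
}
\Fn{\Sample{}}{
  \Repeat{$(a_1,\dots,a_k)$ is good for $G$}{
    $G\gets$ the graph on $V$ with no edges;\quad $U\gets V$\;
    \For{$i=1,\dots,k$}{
      draw $a_i=a$ with probability $(R_af_{k-i})(U)/f_{k-i+1}(U)$\;
      $U\gets$ \Peel{$U,a_i,f_{k-i}$}\;
    }
    \For{$a=1,\dots,n$}{
      $U\gets$ \Peel{$U,a,g_{a+1}$}\;
    }
  }
  \KwRet{$G$}\;
}
\caption{Exact sampler for a modular distribution}\label{algo:sample}
\end{algorithm}

\begin{lemma}[Correctness of Algorithm~\ref{algo:sample}]\label{lem:sample:ok}
If $Z>0$, then Algorithm~\ref{algo:sample} returns each DAG $G$ with probability $w(G)/Z$. The expected number of iterations of its main loop is at most $(n/h)^k$.
\end{lemma}

\begin{proof}
Consider a call to \texttt{Peel} with arguments $U,a,f$. Each of its outcomes has probability $f(U')/(R_af)(U)$ times the weight of the parent sets that it chooses, where $U'$ is the returned set. This also holds when $a\notin U$. Multiply these probabilities over one iteration, together with those of the choices of $a_1,\dots,a_k$. The table values telescope to $g_{n+1}(\emptyset)/f_k(V)=1/N$.

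By Lemma~\ref{lem:cone}, a DAG $G$ together with an admissible sequence arises from exactly one series of choices, and nothing else can arise. So each such pair is produced with probability $w(G)/N$. By Lemma~\ref{lem:good}, one iteration produces and accepts $G$ with probability exactly $h^kw(G)/N$. The output therefore has the modular distribution. The acceptance probability is $h^kZ/N$, which is at least $(h/n)^k$ by~\eqref{eq:N}.
\end{proof}

\begin{lemma}[Complexity of Algorithm~\ref{algo:sample}]\label{lem:sample:cost}
The preprocessing takes time $2^{n+O(n\log(2k)/k+n/\log n)}$. One iteration of the main loop takes time $O(kn^2)$.
\end{lemma}

\begin{proof}
The preprocessing applies Proposition~\ref{prop:core} $(k+1)n$ times. We have $n^{O(h)}=2^{O(n/\log n)}$. Since $n/k\le t\le2n/k$, we also have $\beta\le(4ek)^{2n/k}$.

An iteration makes $k+n$ calls to \texttt{Peel}, and its cones have at most $n$ vertices in total. So it builds $G$ in time $O(n^2)$. For the final test, compute the descendant sets of all vertices of $G$ as bit vectors, in reverse topological order. This takes $O(n^2)$ operations. The vertex set of $G_i$ is closed under taking parents, so descendant sets in $G_i$ are obtained by intersecting those of $G$ with it. Each of the $k$ sets $\Piv(G_{i-1})$ is then found in time $O(n^2)$.
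\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Combine the last two lemmas with $n/h\le\log^2n$. The tables are deterministic and each call uses fresh randomness, so the samples are independent. For $k=\lceil\sqrt{\log n}\rceil$, the preprocessing takes time $2^{n+O(n\log\log n/\sqrt{\log n})}$, and $k(\log n)^{2k}=2^{O(\sqrt{\log n}\log\log n)}=n^{o(1)}$.
\end{proof}

\section{Deterministic counting}\label{sec:count}

Inequality~\eqref{eq:N} already determines $Z$ within a factor $n^{o(1)}$. To do better, we need a decomposition that meets each DAG at most once. In this section we take $t=0$, so that $\beta=1$, and we choose $h$ later.

\subsection{Layering with respect to landmarks}

Fix a set $L\subseteq V$ of $s$ \emph{landmarks}. In a DAG $G$ on $U\subseteq V$, the \emph{level} $\lambda(v)$ of a vertex $v$ is the largest number of landmarks on a directed path that ends at $v$. Thus $\lambda(v)$ is the largest level of a parent of $v$ (or $0$ if there is none), plus one if $v\in L$. The \emph{rank} of $G$ is its largest level, the empty graph having rank $0$. If the rank $r$ is positive, we write $U^-(G)$ for the set of vertices of level less than $r$. For $L=V$, the levels are the layers of the root-layering.

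\begin{lemma}[Removing the top level]\label{lem:levels}
Let $r\ge1$. The DAGs $G$ of rank $r$ on $U$ are in weight-preserving bijection with the following data:
\begin{enumerate}
  \item a non-empty set $S=\{\ell_1<\dots<\ell_m\}\subseteq L\cap U$;
  \item cones $\sigma_1,\dots,\sigma_m$, where $\sigma_i$ has apex $\ell_i$, is a cone on $U-\sigma_1-\dots-\sigma_{i-1}$, and has no landmark in its set $D$;
  \item a DAG $G'$ of rank $r-1$ on $U'=U-\sigma_1-\dots-\sigma_m$;
  \item for each $\ell\in S$, a parent set $P_\ell\subseteq U'$, which is not contained in $U^-(G')$ if $r\ge2$.
\end{enumerate}
In this bijection, $U^-(G)=U'$.
\end{lemma}

\begin{proof}
Given $G$, let $S$ be the set of landmarks of level $r$. A vertex of level $r$ that is not a landmark has a parent of level $r$, so it is a proper descendant of a vertex of $S$. In particular, $S$ is not empty. Conversely, a proper descendant of a vertex of $S$ has level $r$ and is not a landmark, since its level would otherwise exceed $r$. Peeling successively at $\ell_1,\dots,\ell_m$ therefore deletes exactly the vertices of level $r$, and gives the cones and $G'$. The parents of $\ell\in S$ have level at most $r-1$, and one of them has level exactly $r-1$ if $r\ge2$. This gives condition~4 and the rank of $G'$.

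Given the data, we obtain a DAG by Lemma~\ref{lem:cone}, applied to $\ell_m,\dots,\ell_1$ in turn. The levels in $G'$ are unchanged. The vertices of $S$ have level $r$ by condition~4. The vertices of the cones are not landmarks, and each has a parent in a cone or in $S$, so they have level $r$ by induction along a topological order. The construction of the first paragraph thus recovers the data.
\end{proof}

We say that $L$ \emph{splits} a DAG of rank $0$ if that DAG is tame. We say that $L$ splits a DAG of positive rank if, in Lemma~\ref{lem:levels}, all the cones $\sigma_i$ are shallow and $L$ splits $G'$. Let $Z_L$ be the total weight of the DAGs on $V$ that are split by $L$.

\begin{lemma}[Most sets of landmarks split a given DAG]\label{lem:hit}
Let $G$ be a DAG on $V$, and let $L$ be a uniform random subset of $V$ of size $s$. Then $L$ splits $G$ with probability at least $1-n^2e^{-hs/n}$, and with probability $1$ if $s=n$.
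\end{lemma}

\begin{proof}
For vertices $a$ and $y$, let $I(a,y)$ be the set of vertices other than $a$ that lie on a directed path from $a$ to $y$ in $G$. These sets do not depend on $L$.

Suppose that $L$ does not split $G$. Then some cone of the decomposition, possibly within level $0$, is not shallow. By Lemma~\ref{lem:witness}, it contains a path with $h+1$ edges from its apex $a$ to a vertex $y$, so that $|I(a,y)|>h$. The vertices $a$ and $y$ have the same level. A landmark in $I(a,y)$ would force $\lambda(y)>\lambda(a)$, so $L$ misses $I(a,y)$.

This is impossible if $s=n$. In general, $L$ misses a given set of more than $h$ vertices with probability at most $(1-h/n)^s\le e^{-hs/n}$. There are at most $n^2$ pairs $(a,y)$.
\end{proof}

\subsection{A recurrence for the split graphs}

Condition~4 of Lemma~\ref{lem:levels} involves the two sets $U'$ and $U^-(G')$, and we cannot afford to remember both. It concerns only the landmarks, however. We can therefore expand it by inclusion--exclusion, and remember only which landmarks have their weight evaluated on $U^-(G')$.

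For $T\subseteq L$, put $W_T(U)=\prod_{\ell\in T}\hw_\ell(U)$. For $r\ge1$, define
\[
  F^r_T(U)=\sum_{\substack{G\text{ DAG of rank $r$ on }U\\ L\text{ splits }G}}w(G)\,W_T(U^-(G)).
\]
For $r=0$, let $F^0_\emptyset(U)$ be $g_1(U)$ if $U\cap L=\emptyset$, and $0$ otherwise. Let $F^0_T=0$ for $T\ne\emptyset$. Then
\begin{equation}\label{eq:ZL}
  Z_L=\sum_{r=0}^sF^r_\emptyset(V).
\end{equation}
Let $K^L_\ell$ be the operator~\eqref{eq:K} for the weights obtained by replacing $w_z$ with $0$ for every $z\in L$. It sums over the shallow cones with apex $\ell$ that have no landmark in $D$. For $S=\{\ell_1<\dots<\ell_m\}$, put $K^L_S=K^L_{\ell_1}\cdots K^L_{\ell_m}$.

\begin{lemma}[Recurrence]\label{lem:rec}
For $r\ge1$ and $T\subseteq L$,
\begin{equation}\label{eq:rec}
  F^r_T=\sum_{\emptyset\ne S\subseteq L}K^L_S\Bigl(W_T\sum_{T'\subseteq S}(-1)^{|T'|}\,W_{S\setminus T'}\,F^{r-1}_{T'}\Bigr),
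\end{equation}
where products of functions are pointwise.
\end{lemma}

\begin{proof}
We sum over the data of Lemma~\ref{lem:levels}. The operator $K^L_S$ accounts for the cones, and evaluates its argument at $U'$. The factor $W_T(U^-(G))$ equals $W_T(U')$. If $r\ge2$, the parent sets of the vertices of $S$ have total weight
\[
  \prod_{\ell\in S}\bigl(\hw_\ell(U')-\hw_\ell(U^-(G'))\bigr)
  =\sum_{T'\subseteq S}(-1)^{|T'|}\,W_{S\setminus T'}(U')\,W_{T'}(U^-(G')).
\]
Multiplying by $w(G')$ and summing over the DAGs $G'$ of rank $r-1$ on $U'$ that are split by $L$, we obtain the inner sum of~\eqref{eq:rec}. If $r=1$, these parent sets have total weight $W_S(U')$. This agrees with~\eqref{eq:rec}, in which only the term $T'=\emptyset$ is then non-zero.
\end{proof}

\subsection{Averaging over the landmarks}

A given set $L$ may fail to split the DAGs that carry most of the weight. But there are few enough sets $L$ to try them all, as in Algorithm~\ref{algo:count}.

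\begin{algorithm}[ht]
\DontPrintSemicolon
$s\gets\min\bigl(n,\lceil\sqrt{n\ln(n^2/\eta)}\,\rceil\bigr)$;\quad $h\gets s$;\quad $t\gets0$\;
compute the table $g_1$\;
\ForEach{$L\subseteq V$ with $|L|=s$}{
  \For{$r=1,\dots,s$}{
    compute the tables $F^r_T$, for all $T\subseteq L$, by~\eqref{eq:rec}\;
  }
  compute $Z_L$ by~\eqref{eq:ZL}\;
}
\KwRet{$\widetilde Z=\binom ns^{-1}\sum_LZ_L$}\;
\caption{Deterministic approximation of the total weight}\label{algo:count}
\end{algorithm}

\begin{lemma}[Correctness of Algorithm~\ref{algo:count}]\label{lem:count:ok}
The output satisfies $(1-\eta)Z\le\widetilde Z\le Z$.
\end{lemma}

\begin{proof}
We have $\widetilde Z=\sum_Gw(G)\,p(G)$, where $p(G)$ is the fraction of the sets of size $s$ that split $G$. By Lemma~\ref{lem:hit} and the choice of $s$ and $h$, we have $1-\eta\le p(G)\le1$ for every $G$. The weights are non-negative, so the claim follows.
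\end{proof}

\begin{lemma}[Complexity of Algorithm~\ref{algo:count}]\label{lem:count:cost}
Algorithm~\ref{algo:count} runs in time $2^nn^{O(s)}$.
\end{lemma}

\begin{proof}
There are at most $n^s$ sets $L$. For each of them, the recurrence takes $2^{O(s)}$ pointwise operations on tables and $2^{O(s)}$ applications of an operator $K^L_\ell$. By Proposition~\ref{prop:core} with $t=0$ and $h=s$, each application takes time $2^nn^{O(s)}$. The table $g_1$ takes $n$ more applications of that proposition.
\end{proof}

Since $s=O(\sqrt{n\log(n/\eta)})$, Lemmas~\ref{lem:count:ok} and~\ref{lem:count:cost} prove Theorem~\ref{thm:count}.

\section{Implementation considerations}\label{sec:impl}

Every number stored in a table is a signed sum of $2^{O(n^2)}$ products of $O(n)$ input weights, so it has $O(n(n+b))$ bits. Every random choice has a rational probability with such a denominator. It can be made exactly with $O(n(n+b))$ fair bits in expectation. In particular, the sampler uses no real arithmetic and has no probability of failure. Rational weights are handled by scaling each $w_v$ to integers, which does not change the distribution.

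The memory used is of the same order as the preprocessing time. The parameter $k$ trades this cost against the cost of a sample. For every fixed $\varepsilon>0$, a large enough constant $k$ gives $O((2+\varepsilon)^n)$ preprocessing time and $n^2(\log n)^{O(1)}$ expected time per sample.

The results are asymptotic. The terms $o(n)$ in the exponents are significant for the values of $n$ at which $2^n$ memory is available. We have not implemented the algorithms, and we make no claim about their practical speed.

\section{Conclusion and perspectives}

Peeling, which gave an optimal sampler for uniform DAGs in~\cite{GGP}, remains effective when all symmetry is lost. For any modular distribution, $M$ independent exact samples can be drawn in expected time $2^{n+o(n)}+Mn^{2+o(1)}$. The normalising constant can be approximated deterministically in time $2^{n+o(n)}$.

We do not compute $Z$ exactly within this time. Each $Z_L$ is exact, but no small set of landmarks splits every DAG, and we do not know how to combine several sets so that every DAG is counted precisely once. It is also open whether the factor $2^{o(n)}$ in our two theorems can be made polynomial. Finally, the sampler of~\cite{GGP} uses an asymptotically optimal number of random bits, whereas ours discards the bits spent on rejected graphs. It would be interesting to approach the entropy of an arbitrary modular distribution with the same preprocessing time.

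\end{document}
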